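\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lifespan}{LifeSpan}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Critical exponent and sharp life-span for semilinear wave equation\\ with space-dependent critical damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
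{\bf Abstract.} We study small compactly supported solutions of
\[
\pa_t^2u-\Delta u+V_0|x|^{-1}\pa_tu=|u|^p,\qquad x\in\R^N,\ t>0 .
\]
For every $N\ge3$ and $V_0\ge0$, and without symmetry assumptions, we prove that the critical exponent is
$p_c=\max\{p_0(N+V_0),\frac{N+1}{N-1}\}$, where $p_0$ is the Strauss exponent. This confirms a conjecture of Ikeda and Sobajima. For every $1<p\le p_c$ we give matching upper and lower bounds for the lifespan. At their threshold $V_0=\frac{(N-1)^2}{N+1}$ the critical lifespan is of type $\exp[\ep^{-(p-1)/2}]$, where $\ep$ is the size of the data. The main tool is a dyadic space-time estimate derived from an explicit fundamental solution.
\end{quote}

\section{Introduction}
We are interested in the existence time of solutions to
\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-\Delta u+V_0|x|^{-1}\pa_tu=|u|^p,& x\in\R^N,\ 0<t<T,\\
u(0,x)=\ep f(x),\quad \pa_tu(0,x)=\ep g(x),& x\in\R^N.
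\end{cases}
\end{equation}
Here $N\ge3$, $V_0\ge0$, $p>1$, $\ep>0$ is small, and $f,g\in C_0^\infty(\R^N)$ are supported in $\overline{B(0,1)}$. Let $p_0(k)$ be the positive root of
\[
\gamma(k;p)=2+(k+1)p-(k-1)p^2 .
\]

For $V_0=0$, Strauss \cite{St} predicted after John's work \cite{Jo} that $p_0(N)$ separates blowup from small data global existence. In high dimensions blowup was proved in \cite{Si,YZ,Zh}, and global existence by Georgiev--Lindblad--Sogge \cite{GLS} and Tataru \cite{Ta}. Sharp lower bounds for the lifespan are due to Lai--Zhou \cite{LZ} for $p<p_0(N)$. For $p=p_0(N)$ they are due to Lindblad--Sogge \cite{LS}, if $N\le8$ or the data are radial. For the critical upper bound see \cite{TW,ZH}.

For $V_0>0$, Ikeda--Sobajima \cite{IS} proved blowup when
\[
V_0<V_*:=\frac{(N-1)^2}{N+1},\qquad \frac N{N-1}<p\le p_0(N+V_0).
\]
They conjectured that the threshold becomes the Fujita exponent $\frac{N+1}{N-1}$ when $V_0>V_*$. Further blowup results were obtained by Dai--Kubo--Sobajima \cite{DKS} and Lai--Liu--Tu--Wang \cite{LLTW}; see also Li \cite{Li}. In \cite{LLTW} the critical exponent is conjectured to be the larger of the two numbers.

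Much less is known about existence. Sobajima \cite{So} constructed global solutions in exterior domains for $V_0>N-2$ and $1+\frac4{N-2+\min\{N,V_0\}}<p<\frac N{N-2}$. This reaches the conjectured exponent only when $V_0\ge N$. Recently Adamson--Metcalfe--Wang \cite{AMW} reached $p_0(3+V_0)$ for $N=3$ and $0<V_0\le\frac17$, with the coefficient $V_0(1+|x|)^{-1}$.

Our purpose is to prove the conjecture for \eqref{P} for all $N\ge3$ and $V_0\ge0$, and to determine the lifespan throughout the blowup range. By an \emph{energy solution} on $[0,T)$ we mean a distributional solution of \eqref{P} with
\[
u\in C([0,T);H^1)\cap C^1([0,T);L^2),\qquad \supp u(t)\subset\overline{B(0,1+t)} .
\]

\begin{proposition}\label{prop:local}
Let $1<p<\frac{N+3}{N-1}$ and $\ep>0$. Then \eqref{P} has an energy solution $u_\ep$ for some $T>0$, and energy solutions are unique.
\end{proposition}

\begin{definition}
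$\lifespan(u_\ep)$ is the supremum of all such $T$.
\end{definition}

\begin{definition}
Put
\[
p_c=\max\Big\{p_0(N+V_0),\frac{N+1}{N-1}\Big\},\qquad \gamma=\gamma(N+V_0;p),\qquad\theta=N+1-(N-1)p .
\]
Let $\Omega_S$, $\Omega_B$, $\Omega_F$ be the sets of $(p,V_0)$ for which $(N-1-V_0)p$ is greater than, equal to, or less than $2$, respectively.
\end{definition}

Note that $p_c\le p_0(N)<\frac{N+3}{N-1}$, and that $p_c=p_0(N+V_0)$ exactly when $V_0\le V_*$. Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge3$, $V_0\ge0$ and $1<p<\frac{N+3}{N-1}$. The following hold for all sufficiently small $\ep>0$.

\noindent{\bf (i)} If $p>p_c$, then $\lifespan(u_\ep)=\infty$.

\noindent{\bf (ii)} If $p<p_c$, $f\ge0$, $g\ge0$ and $g\not\equiv0$, then
\[
\lifespan(u_\ep)\approx
\begin{cases}
\ep^{-2p(p-1)/\gamma}&\text{if }(p,V_0)\in\Omega_S,\\[3pt]
\ep^{-(p-1)/\theta}(\log\ep^{-1})^{-(p-1)/(p\theta)}&\text{if }(p,V_0)\in\Omega_B,\\[3pt]
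\ep^{-(p-1)/\theta}&\text{if }(p,V_0)\in\Omega_F.
\end{cases}
\]
{\bf (iii)} If $p=p_c$, then for the same data
\[
\log\lifespan(u_\ep)\approx
\begin{cases}
\ep^{-p(p-1)}&\text{if }V_0<V_*,\\
\ep^{-(p-1)/2}&\text{if }V_0=V_*,\\
\ep^{-(p-1)}&\text{if }V_0>V_*.
\end{cases}
\]
Here $\approx$ denotes two-sided bounds with constants independent of $\ep$. The lower bounds need no sign condition on the data.
\end{theorem}

In \cite[Proposition 1.1]{IS}, unique local \emph{strong} solutions, of class $C_tH^2\cap C_t^1H^1\cap C_t^2L^2$, are constructed for all $p$ if $N\le4$ and for $p<\frac{N-2}{N-4}$ if $N\ge5$. The next result covers the powers in that range which Theorem \ref{main} leaves out.

\begin{theorem}\label{large}
Let $V_0>0$ and $p\ge\frac{N+3}{N-1}$. If $N\ge5$, assume also $p<\frac{N-2}{N-4}$. Then the strong solution of \eqref{P} is global for all sufficiently small $\ep$.
\end{theorem}

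\begin{remark}
To our knowledge, the following are new:
\begin{itemize}
\item global existence down to $p_c$ for \eqref{P} with $0<V_0<N$;
\item the sharp lower bounds for $V_0>0$;
\item the sharp upper bounds on $\Omega_B$ and, for $V_0>0$, in the range $p\le\frac N{N-1}$.
\end{itemize}
The upper bounds in (ii) on $\Omega_S\cup\Omega_F$ with $p>\frac N{N-1}$ appear in \cite{LLTW}, and the first upper bound in (iii) appears in \cite{IS}; see also \cite{DKS}. They come out of the same short argument as the others, so we include them.
\end{remark}

\begin{remark}
For $V_0=0$, part (iii) gives $\lifespan(u_\ep)\ge\exp[c\ep^{-p(p-1)}]$ at $p=p_0(N)$ for non-radial data in all dimensions $N\ge 3$. The case $N\ge9$ is listed as open in \cite{WY}, and we know of no other proof.
\end{remark}

\begin{remark}
For $N\ge5$ we do not treat $p\ge\max\{\frac{N+3}{N-1},\frac{N-2}{N-4}\}$, which is also outside the local theory of \cite{IS}. We use the exact form of the coefficient $V_0|x|^{-1}$, so our theorems do not contain the result of \cite{AMW} for the regularized coefficient.
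\end{remark}

The paper proceeds as follows. Section 2 computes the fundamental solution from a representation of the Coulomb Green function that goes back to Hostler \cite{Ho}. Section 3 proves the key estimate. It is a damped, dyadic counterpart of the weighted Strichartz estimate of \cite{GLS}, and it uses hyperbolic coordinates as in \cite{Ta}. Section 4 contains the existence results and Section 5 the blowup results. Both reduce to one dyadic recursion, with opposite inequalities, which is why the bounds match.

Throughout, $n=N-1$, $V=V_0$, $r=|x|$, $L=\pa_t^2-\Delta+Vr^{-1}\pa_t$, and
\begin{equation}\label{ab}
\kappa=\frac{n-V}2,\qquad a=N-\frac{(n+V)p}2,\qquad b=1-\kappa p .
\end{equation}
Then
\begin{equation}\label{rel}
\theta=a+b,\qquad \gamma/2=pa+b=p\theta-(p-1)b .
\end{equation}
The sets $\Omega_S,\Omega_B,\Omega_F$ correspond to $b<0$, $b=0$, $b>0$. By \eqref{rel}, the sign of $p_c-p$ is that of $\gamma$ when $b\le0$, and that of $\theta$ when $b\ge0$.

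\section{Fundamental solution of linear damped wave equation}
\subsection{The retarded solution operator}
By \cite[Lemma 2.1]{IS}, the equation $Lu=0$ generates a $C_0$-semigroup on $H^1\times L^2$, whose generator has domain $H^2\times H^1$, and supports propagate with speed at most one. Let $K(t)h$ be the solution with data $(0,h)$. Put $K(t)=0$ for $t<0$ and
\[
EF(t)=\int K(t-t')F(t')\,dt' .
\]
The energy inequality gives $\|\nabla_{t,x}EF(t)\|_2\le\int_{-\infty}^t\|F(t')\|_2\,dt'$. If $F\in C_0^\infty(\R^{1+N})$, then $EF\in C^\infty(\R;H^2)$, and $EF$ is smooth for $x\neq0$ by elliptic regularity.

\begin{lemma}\label{lem:uniq}
Let $2\le q\le\frac{2N}{N-2}$. Suppose that $z\in L^2((-\infty,T)\times\R^N)$ vanishes for $t<t_0$, and that $Lz=F\in L^{q'}$ in the sense of distributions.
If $F=0$, then $z=0$. If $\pa_tz\in L^q$, then $z\in C_tH^1\cap C_t^1L^2$.
\end{lemma}
\begin{proof}
Let $z_\delta,F_\delta$ be one-sided mollifications in $t$. The inequalities of Hardy and Sobolev give $\Delta z_\delta\in C_t^\infty H^{-1}$. Hence $z_\delta\in C_t^\infty H^1$, and the energy inequality applies to $z_\delta$. This proves the first claim. The second follows from
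\[
\|\nabla_{t,x}(z_\delta-z_{\delta'})(t)\|_2^2\le2\|F_\delta-F_{\delta'}\|_{q'}\|\pa_t(z_\delta-z_{\delta'})\|_q\to0 .\qedhere
\]
\end{proof}

\subsection{An explicit formula}
For $x,x'\in\R^N$ put
\[
r'=|x'|,\qquad d=|x-x'|,\qquad s=r+r',\qquad m=\sqrt{s^2-d^2}=\sqrt{2(rr'+x\cdot x')}.
\]

\begin{definition}
For $m\ge0$, let $J_m$ be the distribution on $\R$ given by
\[
\lr{J_m,\varphi}=(-1)^{n-1}\int_{\R^n}|z|^V\varphi^{(n-1)}\big(|z-me_1|^2\big)\,dz .
\]
\end{definition}
It is supported in $[0,\infty)$ and satisfies
\begin{equation}\label{hom}
J_{\lambda m}(\lambda^2w)=\lambda^{V-n}J_m(w),\qquad\lambda>0 .
\end{equation}

\begin{proposition}\label{prop:kernel}
For $\varphi\in C_0^\infty(\R)$, the operator $\int\varphi(t)K(t)\,dt$ has the integral kernel $\lr{K(\cdot\,;x,x'),\varphi}$. Here, for $x\ne x'$, the distribution $K(\cdot\,;x,x')$ vanishes for $t<d$, and
\begin{equation}\label{kernel}
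K(t;x,x')=c_N(t+s)^{-V}J_m(t^2-d^2)\qquad(t>0).
\end{equation}
\end{proposition}
\begin{proof}
{\bf (Resolvent)} Fix $\lambda>0$ and $x'\ne0$, and let $P_\lambda=\lambda^2+\lambda Vr^{-1}-\Delta$. The function $B(\zeta)=\int_{S^{n-1}}e^{\sqrt\zeta\,\omega_1}d\omega$ solves $4\zeta B''+2nB'=B$. For $\alpha>0$ put $A=\lambda\coth\alpha$, $\beta=A^2-\lambda^2=\lambda^2/\sinh^2\alpha$, and
\[
k_\alpha(x,x')=(\sinh\alpha)^{-n}e^{-As}B(\beta m^2).
\]
Differentiating in $x$, we have $|\nabla m^2|^2=4r'm^2/r$, $\Delta m^2=2nr'/r$ and $\nabla r\cdot\nabla m^2=m^2/r$. Hence
\[
r(\Delta-\lambda^2)k_\alpha=(\sinh\alpha)^{-n}e^{-As}\big[(\beta s-nA)B-2A\beta m^2B'\big]=\lambda\pa_\alpha k_\alpha .
\]
For $v\in C_0^\infty(\R^N)$ it follows that
\begin{equation}\label{mehler}
\frac d{d\alpha}\Big[e^{-V\alpha}\int k_\alpha v\,\frac{dx}r\Big]=-\frac{e^{-V\alpha}}\lambda\int k_\alpha P_\lambda v\,dx .
\end{equation}

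Since $s\cosh\alpha-m\ge d\sinh\alpha$, we have $k_\alpha\lesssim(\sinh\alpha)^{-n}e^{-\lambda d}$. For small $\alpha$ we use $B(z^2)\sim(2\pi/z)^{(n-1)/2}e^z$ as $z\to\infty$, and $s-m=d^2/(s+m)$. With constants depending on $\lambda$ and $x'$, they give $k_\alpha\lesssim\alpha^{-N/2}e^{-cd^2/\alpha}$ for $d\le r'/2$, and $k_\alpha\lesssim\alpha^{-n}e^{-cd/\alpha}$ for $d\ge r'/2$. They also give
\[
\alpha^{N/2}k_\alpha(x'+\sqrt\alpha\,y,x')\to\Big(\frac\pi{\lambda r'}\Big)^{(n-1)/2}e^{-\lambda|y|^2/(4r')}\qquad(\alpha\to0).
\]
So the bracket in \eqref{mehler} tends to $C_N\lambda^{-n}v(x')$ as $\alpha\to0$, and to $0$ as $\alpha\to\infty$. Therefore
\[
v(x')=\int G_\lambda(x,x')P_\lambda v(x)\,dx,\qquad G_\lambda:=C_N^{-1}\lambda^{n-1}\int_0^\infty e^{-V\alpha}k_\alpha\,d\alpha,
\]
and $G_\lambda(\cdot,x')\in L^1$. For $V=0$ this identifies $G_\lambda$ with the kernel of $(\lambda^2-\Delta)^{-1}$. That kernel dominates $G_\lambda$ for every $V\ge0$, so the identity extends to $v\in H^2$. Hence $G_\lambda$ is the kernel of $P_\lambda^{-1}=\int_0^\infty e^{-\lambda t}K(t)\,dt$.

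{\bf (Inversion)} The substitution $y=e^{-\alpha}\omega\in\R^n$ gives
\[
G_\lambda=c_N\lambda^{n-1}\int_{|y|<1}|y|^V(1-|y|^2)^{-n}e^{-\lambda\Theta(y)}dy,\qquad
\Theta(y)=\frac{s(1+|y|^2)-2my_1}{1-|y|^2}\ge d .
\]
Pair with test functions of $x$ and $x'$. By uniqueness of the Laplace transform and Fubini's theorem, the first assertion holds with
\[
K(t;x,x')=c_N\int_{|y|<1}|y|^V(1-|y|^2)^{-n}\delta^{(n-1)}(t-\Theta(y))\,dy .
\]
For $t>0$ we have
\[
(1-|y|^2)(t-\Theta(y))=(t+s)^{-1}\big(t^2-d^2-|(t+s)y-me_1|^2\big),
\]
and the right side is nonpositive for $|y|\ge1$. Let $\chi_+^\zeta(w)=w_+^\zeta/\Gamma(\zeta+1)$. For $\operatorname{Re}\zeta>0$, the substitution $z=(t+s)y$ yields
\[
\int_{|y|<1}|y|^V(1-|y|^2)^\zeta\chi_+^\zeta(t-\Theta)\,dy=(t+s)^{-\zeta-n-V}\int_{\R^n}|z|^V\chi_+^\zeta\big(t^2-d^2-|z-me_1|^2\big)\,dz .
\]
For $x\ne x'$ we have $\Theta\to\infty$ as $|y|\to1$. So both sides are entire in $\zeta$ as distributions in $t>0$. At $\zeta=-n$ we have $\chi_+^\zeta=\delta^{(n-1)}$, which gives \eqref{kernel}.
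\end{proof}

\begin{lemma}\label{lem:J}
{\bf (i)} On $(0,\infty)$, $J_m$ is a function, and $|J_m(w)|\lesssim w^{-n/2}(m^2+w)^{V/2}$.

\noindent{\bf (ii)} If $\supp\varphi\subset[w_0-h,w_0+h]$, $|\varphi|\le h^{-1}$ and $|\varphi^{(n-1)}|\le h^{-n}$, then
\[
|\lr{J_m,\varphi}|\lesssim h^{-n/2}\big(m^2+h+\max\{w_0,0\}\big)^{V/2}.
\]
\end{lemma}
\begin{proof}
(i) By \eqref{hom} we may assume $\frac12<w<2$. In polar coordinates,
\[
J_m=\frac12\,\pa_w^{n-1}\Big[w^{(n-2)/2}\int_{S^{n-1}}|me_1+\sqrt w\,\omega|^Vd\omega\Big].
\]
The case $V=0$ is clear. Let $V>0$, and write $z=me_1+\sqrt w\,\omega$. Derivatives of $|z|^V$ of order at most $n-1$ are bounded by $C\sum_{j\le n-1}|z|^{V-j}$. Since $V-j>-(n-1)$, the integral of this sum over $S^{n-1}$ is $O((1+m)^V)$. To justify the differentiation, replace $|z|$ by $(|z|^2+\delta^2)^{1/2}$ and let $\delta\to0$.

(ii) If $w_0>2h$, use (i). Otherwise the integral defining $\lr{J_m,\varphi}$ extends only over $|z-me_1|^2\le3h$, so it is $O(h^{-n}h^{n/2}(m^2+h)^{V/2})$.
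\end{proof}

\section{Dyadic estimates for linear damped wave equation}
For a point $X=(t,x)$ in the cone $\{r<t\}$ put
\[
\xi=t+r=e^{\sigma+\rho},\qquad\eta=t-r=e^{\sigma-\rho},\qquad\tau=\sqrt{\xi\eta}=e^\sigma .
\]
Then $X=\tau Y$ with $Y$ in the hyperbolic space $\Hy^N$, and $dX=\tau^{N+1}d\sigma\,dY$. Primes refer to a second point $X'$, and $\vartheta$ is the angle between $x$ and $x'$. We have $t-t'+s=\xi-\eta'$ and
\begin{equation}\label{w}
\begin{aligned}
w:=(t-t')^2-d^2&=(\xi-\xi')(\eta-\eta')-4rr'\sin^2(\vartheta/2)\\
&=2\tau\tau'\big(\cosh(\sigma-\sigma')-\cosh\dist(Y,Y')\big).
\end{aligned}
\end{equation}
The kernel of $E$ is supported where $X$ lies in the future of $X'$, and there $\xi\ge\xi'$ and $\eta\ge\eta'$. On $\{\tau>\tau'\}$ it equals $c_N(\xi-\eta')^{-V}J_m(w)$.

\begin{definition}
For $H\le R$ in $\{1,2,4,\dots\}$, let $Q(R,H)=\{R\le\xi<2R,\ H\le\eta<2H\}$. Its measure is $O(R^NH)$. Sums over $R,H,R',H'$ are always dyadic.
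\end{definition}

\begin{proposition}\label{prop:key}
Let $2<q<\frac{2(N+1)}{N-1}$, $q'\le\ell\le q$ and $\nu=-\kappa+\frac n2(\frac1\ell-\frac1q)$. Let $Q=Q(R,H)$, and let $F$ be supported in $Q'=Q(R',H')$. Then $EF=0$ on $Q$ unless $R'\le R$ and $H'\le H$. In that case
\begin{equation}\label{key}
R^{\frac{n+V}2}H^\kappa(R^NH)^{-\frac1q}\|EF\|_{L^q(Q)}\le C\max\Big\{1,\frac{R'}H\Big\}^{\nu}(R'^NH')^{1-\frac1\ell}\|F\|_{L^\ell},
\end{equation}
where $C$ is independent of $R,H,R',H'$.
\end{proposition}

\subsection{Energy estimate on hyperboloids}
Let $Lu=F$, and put $\psi=r^{n/2}\xi^{V/2}u$ and $G=\tau^2r^{n/2}\xi^{V/2}F$. Let $\Lambda=-\Delta_{S^{N-1}}+\frac{(N-1)(N-3)}4\ge0$. We have $\pa_t=\pa_\xi+\pa_\eta$ and $\frac1r-\frac2\xi=\frac\eta{r\xi}$, so
\[
4\psi_{\xi\eta}+\frac{\Lambda\psi}{r^2}+\frac V{r\xi}\Big(\xi\psi_\xi+\eta\psi_\eta-\frac V2\psi\Big)=\tau^{-2}G .
\]
Equivalently,
\begin{equation}\label{hyp}
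\psi_{\sigma\sigma}-\psi_{\rho\rho}+\frac{\Lambda\psi}{\sinh^2\rho}+V(\coth\rho-1)\Big(\psi_\sigma-\frac V2\psi\Big)=G .
\end{equation}
In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(S^{N-1})$. Note that
\begin{equation}\label{norms}
|u|^2dX=\tau^2\xi^{-V}|\psi|^2\,d\sigma\,d\rho\,d\omega,\qquad|F|^2dX=\tau^{-2}\xi^{-V}|G|^2\,d\sigma\,d\rho\,d\omega .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $F\in C_0^\infty$ be supported in $Q'$, and let $u=EF$. Then for every $\sigma_1$,
\[
\Big(\int_{\{\eta\le12R'\}}\|\psi_\sigma(\sigma_1,\rho)\|^2d\rho\Big)^{1/2}\lesssim\mathcal G:=\int\Big(\int\|G\|^2d\rho\Big)^{1/2}d\sigma .
\]
\end{lemma}
\begin{proof}
Put $e=\|\psi_\sigma\|^2+\|\psi_\rho\|^2+(\Lambda\psi,\psi)/\sinh^2\rho$. By \eqref{hyp},
\begin{equation}\label{div}
\pa_\sigma e-2\pa_\rho(\psi_\sigma,\psi_\rho)\le\frac{V^3}8(\coth\rho-1)\|\psi\|^2+2(G,\psi_\sigma).
\end{equation}
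Fix $\sigma_*$. Let $\mathcal E(y)$ be the supremum, over $\sigma_1\le\sigma_*$ and $y_1\le y$, of
\[
\int_{\{\sigma_1-\rho\le y_1\}}e(\sigma_1,\rho)\,d\rho+\int_{\{\sigma-\rho=y_1,\ \sigma\le\sigma_1\}}\|\psi_\sigma+\psi_\rho\|^2d\rho .
\]
Since $u\in C^\infty(\R;H^2)$, Hardy's inequality shows that $\mathcal E(y)$ is finite. It also shows that $\psi_\sigma/\rho$ and $\psi_\rho$ are square integrable near $\rho=0$. So when we integrate \eqref{div} over $\{\sigma\le\sigma_1,\ \sigma-\rho\le y_1,\ \rho>\rho_1\}$, the boundary term at $\rho=\rho_1$ tends to zero along a sequence $\rho_1\to0$.

The function $\psi$ vanishes for $\xi\le R'$ and on the axis. Hence on the line $\sigma-\rho=y'$ it vanishes for $\rho\le\rho_0:=\max\{0,\frac12(\log R'-y')\}$. For $\rho>\rho_0$ and $\sigma\le\sigma_*$ we get $\|\psi\|^2\le(\rho-\rho_0)\mathcal E(y')$ on this line. Moreover,
\[
\int_{\rho_0}^\infty(\coth\rho-1)(\rho-\rho_0)\,d\rho\le2e^{-2\rho_0}\int_0^\infty\frac{z\,dz}{e^{2z}-1}\lesssim\frac{e^{y'}}{R'} .
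\]
Consequently
\[
\mathcal E(y)\le C\int_{-\infty}^y\frac{e^{y'}}{R'}\,\mathcal E(y')\,dy'+2\mathcal G\,\mathcal E(y)^{1/2}.
\]
Gronwall's lemma gives $\mathcal E(\log(12R'))\lesssim\mathcal G^2$, uniformly in $\sigma_*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
\begin{proof}
By the support property of the kernel, we may assume $R'\le R$ and $H'\le H$.

{\bf (The case $H\ge8R'$)} On $Q\times Q'$ we have $\xi-\eta'\approx R$ and $m^2\le\xi\xi'\lesssim RH$. We also have $w\approx RH$, because $(\xi-\eta')(\eta-\xi')\le w\le\xi\eta$. By Lemma \ref{lem:J} (i), the kernel is $O(R^{-(n+V)/2}H^{-\kappa})$. H\"older's inequality gives \eqref{key}.

From now on $H\le4R'$. We shall use the following observation. If $X\in Q$, $X'\in Q'$, and $e^\alpha X$ is in the future of $X'$ for some $|\alpha|\le\frac14$, then
\begin{equation}\label{angle}
\vartheta\lesssim(H/R')^{1/2}.
\end{equation}
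This is trivial if $H>R'/8$. Otherwise $r\approx R$ and $r'\approx R'$, and it follows from \eqref{w}.

{\bf (Decomposition)} We first treat $\ell=q'$. Then \eqref{key} is equivalent to
\begin{equation}\label{dual}
\|EF\|_{L^q(Q)}\lesssim(R'/R)^{V/2}(RH)^{\frac Nq-\frac n2}(R'H')^{\frac1q}\|F\|_{q'} .
\end{equation}
Take a Whitney decomposition of $\{\sigma>\sigma'\}$ into dyadic squares $I\times I'$ of side $\delta\le1$. Thus $\dist(I,I')\ge\delta$, and $\dist(I,I')\le2\delta$ if $\delta<1$. On each block, $\sigma$ ranges over an interval of length at most $\log2$. So for fixed $\delta$, each interval occurs in boundedly many relevant pairs. Pairs with $\delta<1$ are relevant only if $R\approx R'$ and $H\approx H'$.

The operator $1_QE1_{Q'}$ is the sum of the pieces $1_{Q\cap\{\sigma\in I\}}E1_{Q'\cap\{\sigma'\in I'\}}$. Indeed, by Lemma \ref{lem:energy} and an integration in $\sigma$, what remains after removing all squares of side at least $\delta$ has norm $O(\delta^2)$ on $L^2$, for fixed $Q,Q'$.

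Fix a pair $(I,I')$, let $F$ be supported in $Q'\cap\{\sigma'\in I'\}$, and put $u=EF$. Choose $\phi\in C_0^\infty(-\frac14,\frac14)$ with integral one. Put $\phi_j(\alpha)=2^j\delta^{-1}\phi(2^j\alpha/\delta)$, $\chi_0=\phi_0$, and $\chi_j=\phi_j-\phi_{j-1}$ for $j\ge1$. Then $u=\sum_{j\ge0}u_j$, where
\[
u_j(X)=\int\chi_j(\alpha)e^{(n+V)\alpha/2}u(e^\alpha X)\,d\alpha .
\]
In terms of $\psi$, this is a convolution in $\sigma$. We claim that on $Q\cap\{\sigma\in I\}$,
\begin{align}
\|u_j\|_\infty&\lesssim(R'/R)^{V/2}(RH\delta^22^{-j})^{-n/2}\|F\|_1,\label{inf}\\
\|u_j\|_2&\lesssim(R'/R)^{V/2}(RHR'H')^{1/2}\delta^22^{-j}\|F\|_2 .\label{two}
\end{align}

{\bf (Proof of \eqref{inf})} Replacing $X$ by $e^\alpha X$ multiplies $m$ by $e^{\alpha/2}$. By \eqref{hom} and \eqref{w}, the kernel of $F\mapsto u_j$ is
\begin{equation}\label{kj}
c_N\int\chi_j(\alpha)Z(\alpha)^{-V}J_m(\tilde w(\alpha))\,d\alpha,
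\end{equation}
where
\[
Z(\alpha)=\xi-e^{-\alpha}\eta',\qquad\tilde w(\alpha)=2\tau\tau'\big(\cosh(\sigma-\sigma'+\alpha)-\cosh\dist(Y,Y')\big).
\]
To justify this, first convolve $J_m$ with an approximate identity of width $\epsilon r$. This respects the dilation rule and produces locally integrable kernels, and the bounds below are uniform as $\epsilon\to0$.

For $|\alpha|\le\delta/4$ we have $\sigma-\sigma'+\alpha\ge3\delta/4$. Since $\eta'\le\tau'$ and $\tau\le\xi$, it follows that for $k\ge1$,
\[
\tilde w'\approx\tau^2\delta,\qquad|\tilde w^{(k)}|\lesssim\tau^2,\qquad Z\gtrsim\delta\xi,\qquad|Z^{(k)}|\le\xi .
\]
In particular $Z(\alpha)\approx Z(0)$. Take $\tilde w$ as the variable of integration, and apply Lemma \ref{lem:J} (ii) with $h\approx\tau^2\delta^22^{-j}$ and $w_0=\tilde w(0)\le C\tau^2\delta^2$. Then \eqref{kj} is bounded by a constant times
\[
(\tau^2\delta^22^{-j})^{-n/2}\Big(\frac{m^2+\tau^2\delta^2}{Z(0)^2}\Big)^{V/2}.
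\]
It remains to bound the last fraction by $CR'/R$.

If $\delta=1$, then $Z(0)\approx R$ and $m^2+\tau^2\lesssim RR'$. If $\delta<1$, then $R\approx R'$ and $\tau\delta\lesssim Z(0)$. Moreover, \eqref{kj} vanishes unless $e^\alpha t\ge t'$ for some $|\alpha|\le\delta/4$, and then $e^{\alpha/2}m\le e^\alpha r+r'\le e^\alpha Z(\alpha)$. In both cases the fraction is $O(R'/R)$. Since $\tau^2\approx RH$, we obtain \eqref{inf}.

{\bf (Proof of \eqref{two})} For $j\ge1$, the function $\chi_j$ is the derivative of a function with $L^1$ norm $O(\delta2^{-j})$, supported in $|\alpha|\le\delta/4$. All points $e^\alpha X$ involved satisfy $\eta\le2e^{1/4}H\le12R'$. So Lemma \ref{lem:energy} and \eqref{norms} give
\[
\|u_j\|_2\lesssim R^{-V/2}(RH)^{1/2}\,\delta2^{-j}\,\delta^{1/2}\mathcal G,\qquad\mathcal G\lesssim\delta^{1/2}R'^{V/2}(R'H')^{1/2}\|F\|_2 .
\]
This is \eqref{two}.

For $j=0$ we combine the kernel bound behind \eqref{inf} with Schur's test. If $\delta<1$, the kernel vanishes unless $\dist(Y,Y')\le5\delta$. Both sections of its support then have measure $O((RH\delta^2)^{(N+1)/2})$. If $\delta=1$, then by \eqref{angle} the sections have measure $O(R^NH(H/R')^{n/2})$ and $O(R'^NH'(H/R')^{n/2})$. In either case Schur's test gives \eqref{two}.

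{\bf (Summation)} Interpolating between \eqref{inf} and \eqref{two}, we bound $\|u_j\|_q$ by the right side of \eqref{dual} times $(\delta^22^{-j})^\mu$, where
\[
\mu=\frac{N+1}q-\frac n2>0 .
\]
Sum over $j$. Then sum over the pairs with fixed $\delta$, using their bounded overlap and $q'\le q$. Finally sum over $\delta$. This proves \eqref{dual}.

{\bf (General $\ell$)} Split $F=\sum F_i$ according to a partition of $S^{N-1}$ into cells of size about $(H/R')^{1/2}$. By \eqref{angle}, the supports of the $EF_i$ have bounded overlap in $Q$. Apply \eqref{dual} to each $F_i$, together with
\[
\|F_i\|_{q'}\lesssim\big(R'^NH'(H/R')^{n/2}\big)^{\frac1{q'}-\frac1\ell}\|F_i\|_\ell .
\]
Summing the $q$-th powers and using $\ell\le q$, we obtain \eqref{key}.
\end{proof}

\section{Proof of existence results}
In this section we translate time so that the data are given at $t=2$. Solutions then live in
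\[
D_T=\{2<t<T,\ \eta\ge1\},
\]
which is covered by the blocks $Q(R,H)$ with $R\le2T$. Functions on $D_T$ are extended by zero. Let $u_0$ be the solution of $Lu_0=0$ in $t>2$ with data $(f,g)$. We extend $E$ by density, using Proposition \ref{prop:key}, and consider
\begin{equation}\label{int}
u=\ep u_0+E(|u|^p)\quad\text{in }D_T .
\end{equation}

\subsection{Local solvability of nonlinear problem}
\begin{lemma}\label{lem:equiv}
Let $1<p<\frac{N+3}{N-1}$. If $u$ solves \eqref{int} and $u\in L^{p+1}(D_T)$, then $u$ is an energy solution on $[2,T)$. Conversely, every energy solution on $[2,T)$ solves \eqref{int}.
\end{lemma}
\begin{proof}
Put $q=p+1$. For $T<\infty$, summing \eqref{key} over finitely many blocks gives
\begin{equation}\label{loc}
\|EF\|_{L^q(D_T)}\le C_T\|F\|_{L^{q'}(D_T)} .
\end{equation}
The converse assertion follows from $H^1\subset L^q$ and Lemma \ref{lem:uniq}, applied to $u-\ep u_0-E(|u|^p)$.

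Now let $u\in L^q(D_T)$ solve \eqref{int}, and put $z=E(|u|^p)$. Let $\bar u_0$ be $u_0$ extended by $f$ for $t\le2$, and put $\bar u=z+\ep\bar u_0$. With $\pa^hv=h^{-1}(v(t)-v(t-h))$ we have
\[
\pa^hz=E\big(1_{\{t>2\}}\pa^h|\bar u|^p\big)+E\big(h^{-1}1_{\{2<t<2+h\}}|\ep f|^p\big).
\]
The last term and $\pa^h\bar u_0$ are bounded in $L^\infty_tH^1$, and hence in $L^q(D_T)$, uniformly in $h$. Also
\[
\big|\pa^h|\bar u|^p\big|\le p\big(|\bar u(t)|+|\bar u(t-h)|\big)^{p-1}\big(|\pa^hz|+\ep|\pa^h\bar u_0|\big).
\]
Divide $(2,T)$ into finitely many intervals, such that the $L^q$ norm of $\bar u$ is small on a neighbourhood of each. Applying \eqref{loc} and H\"older's inequality successively on these intervals bounds $\|\pa^hz\|_{L^q(D_T)}$ uniformly for small $h$. Thus $\pa_tz\in L^q$. By Lemma \ref{lem:uniq}, $z\in C_tH^1\cap C_t^1L^2$, with zero data at $t=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
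We have $\|u_0\|_{L^{p+1}(D_T)}\to0$ as $T\to2$. So \eqref{loc} and the contraction principle solve \eqref{int} for $T$ close to $2$. Uniqueness in $L^{p+1}$ follows from \eqref{loc} by the subdivision just used. Now apply Lemma \ref{lem:equiv}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: global existence and lower bounds}
Fix $q$ with $p+1<q<\frac{2(N+1)}{N-1}$, and take $\ell=q/p\in(q',q)$. Then $\nu=-\kappa+\frac{n(p-1)}{2q}$. The strict inequality $q>p+1$ gives
\begin{equation}\label{nu}
a+\nu<\frac\gamma{2(p+1)},\qquad\text{and}\qquad\nu<\frac bp\quad\text{if }p\le p_c .
\end{equation}
For the first inequality, write
\[
a+\nu=1-\frac{(n+V)(p-1)}2+\frac{n(p-1)}{2q}<1-\frac{(n+V)p(p-1)}{2(p+1)}=\frac\gamma{2(p+1)} .
\]
For the second, $p\le p_0(N)$ implies $np(p-1)\le2(p+1)<2q$, so $\nu<-\kappa+1/p=b/p$.

For $4\le T\le\infty$ and a positive function $W$ of dyadic $H\le2T$, define
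\[
\mathcal SW(H)=\sum_{R'\le2T}\max\Big\{1,\frac{R'}H\Big\}^\nu R'^a\sum_{H'\le\min\{H,R'\}}H'^bW(H')^p .
\]

\begin{lemma}\label{lem:super}
There is $c_0>0$, independent of $\ep$ and $T$, with the following property. If $W\ge\ep$ and $\mathcal SW\le c_0W$, then $\lifespan(u_\ep)\ge T-2$.
\end{lemma}
\begin{proof}
Put
\[
U(u;R,H)=R^{\frac{n+V}2}H^\kappa(R^NH)^{-\frac1q}\|u\|_{L^q(Q(R,H)\cap D_T)},\qquad\|u\|_W=\sup_{R,H}\frac{U(u;R,H)}{W(H)} .
\]
Let $\chi(t)$ be smooth, equal to $0$ near $t\le2$ and to $1$ for $t\ge3$. Then $u_0=(1-\chi)u_0+E(L(\chi u_0))$. Here $(1-\chi)u_0\in L^q$, and $L(\chi u_0)\in L^2$ by Hardy's inequality. Both are supported in $D_3$. So \eqref{key}, with $q'$ in place of $\ell$, gives $U(u_0;R,H)\le C$. Hence $\|\ep u_0\|_W\le C$.

By \eqref{ab},
\[
(R'^NH')^{1-\frac1\ell}\big\||u|^p\big\|_{L^\ell(Q'\cap D_T)}=R'^aH'^bU(u;R',H')^p .
\]
Summing \eqref{key} over $Q'$ and using H\"older's inequality, we get
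\[
\|E(|u|^p-|v|^p)\|_W\le Cc_0(\|u\|_W+\|v\|_W)^{p-1}\|u-v\|_W .
\]
For small $c_0$ the contraction principle solves \eqref{int}. Lemma \ref{lem:equiv}, applied on bounded time intervals, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Here $\theta<0$ and $\gamma<0$. By \eqref{rel} we can choose $\beta$ with
\[
\max\{0,-b/p\}<\beta<-\theta/(p-1).
\]
Take $T=\infty$ and $W(H)=\ep H^\beta$. We have $b+p\beta>0$, $\theta+p\beta<\beta$, and $a+\nu<0$ by \eqref{nu}. Hence
\[
\mathcal SW(H)\lesssim\ep^p\sum_{R'\le H}R'^{\theta+p\beta}+\ep^pH^{b+p\beta}\sum_{R'>H}(R'/H)^\nu R'^a\lesssim\ep^pH^\beta .
\]
Lemma \ref{lem:super} applies when $\ep$ is small.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main} (ii) and (iii)]
We construct $W$ in three cases, which exhaust the range $p\le p_c$.

{\bf ($b>0$ and $\theta\ge0$, or $b=\theta=0$)} Take $W=\ep$. Since $\nu<b$,
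\[
\mathcal SW\lesssim\ep^p\sum_{R'\le2T}R'^\theta\quad\text{if }b>0,\qquad\mathcal SW\lesssim\ep^p\sum_{R'\le2T}\log(2R')\quad\text{if }b=\theta=0 .
\]
So it suffices that one of the following quantities be small:
\[
\ep^{p-1}T^\theta\ \ (b>0,\ \theta>0),\qquad\ep^{p-1}\log T\ \ (b>0,\ \theta=0),\qquad\ep^{p-1}(\log T)^2\ \ (b=\theta=0).
\]

{\bf ($b\le0$ and $\gamma>0$)} By \eqref{rel} and \eqref{nu} we can choose $\beta$ with $0\le-b/p<\beta<\min\{a,-\nu\}$. Put $B=\sum_{H\le2T}H^b$ and
\[
W(H)=\ep+A\ep^pBT^{a-\beta}H^\beta .
\]
Then
\begin{gather*}
\sum_{R'\le2T}\max\{1,R'/H\}^\nu R'^a\le\sum_{R'\le2T}(H/R')^\beta R'^a\lesssim T^{a-\beta}H^\beta,\\
\sum_{H'\le2T}H'^bW(H')^p\lesssim\ep^pB+(A\ep^pB)^pT^{\gamma/2}.
\end{gather*}
Thus $\mathcal SW\lesssim\big(A^{-1}+(A\ep^pB)^{p-1}T^{\gamma/2}\big)W$. We fix $A$ large. It then suffices that $(\ep^pB)^{p-1}T^{\gamma/2}$ be small. If $b<0$, then $B\approx1$. If $b=0$, then $B\approx\log T$ and $\gamma/2=p\theta$.

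{\bf ($b<0$ and $\gamma=0$)} Now $a=-b/p>0$ and $a+\nu<0$. Take $W(H)=\ep+A\ep^pH^a$. Then
\[
\sum_{R'}\max\{1,R'/H\}^\nu R'^a\lesssim H^a,\qquad\sum_{H'\le2T}H'^bW(H')^p\lesssim\ep^p+(A\ep^p)^p\log T .
\]
With $A$ fixed large, it suffices that $\ep^{p(p-1)}\log T$ be small.

Solving each smallness condition for $T$ gives the six lower bounds.
\end{proof}

\subsection{Proof of Theorem \ref{large}}
\begin{proof}
{\bf (Linear estimate)} Let $z=EF$ with $F$ supported in $\overline{D_\infty}$. Put $v=\tau^{n/2}e^{V\rho/2}z$ and $\tilde G=\tau^{2+n/2}e^{V\rho/2}F$. By \eqref{hyp},
\begin{equation}\label{KG}
v_{\sigma\sigma}+V\coth\rho\,v_\sigma+\mathcal Bv=\tilde G,\qquad\mathcal B=-\Delta_{\Hy^N}+\frac{V^2-n^2}4 .
\end{equation}
In this proof, norms and inner products of $v$ and $\tilde G$ are taken on $\Hy^N$. Since $-\Delta_{\Hy^N}\ge n^2/4$ and $V>0$, we have $(\mathcal Bv,v)\approx\|v\|_{H^1}^2$. Hardy's inequality gives $\|\coth\rho\,v\|_2\lesssim\|v\|_{H^1}$. So for small $\delta>0$,
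\[
\mathcal E=\|v_\sigma\|_2^2+(\mathcal Bv,v)+\delta\big(2(v,v_\sigma)+V(\coth\rho\,v,v)\big)\approx\|v_\sigma\|_2^2+\|v\|_{H^1}^2,
\]
and
\[
\mathcal E'=-2V(\coth\rho\,v_\sigma,v_\sigma)+2\delta\|v_\sigma\|_2^2-2\delta(\mathcal Bv,v)+2(\tilde G,v_\sigma+\delta v)\le-2c\,\mathcal E+C\|\tilde G\|_2\,\mathcal E^{1/2}.
\]
Put
\begin{gather*}
[\tilde G]=\sup_\sigma\int_{-\infty}^\sigma e^{-c(\sigma-\sigma')}\|\tilde G(\sigma')\|_2\,d\sigma',\\
\|v\|_{(1)}=\sup_\sigma\big(\|v\|_{H^1}+\|v_\sigma\|_2\big),\qquad\|v\|_{(2)}=\|v_\sigma\|_{(1)}+\sup_\sigma\|v\|_{H^2}.
\end{gather*}
Apply the energy inequality to $v$ and $v_\sigma$, and use \eqref{KG} to estimate $\Delta_{\Hy^N}v$. Since $\|\tilde G(\sigma)\|_2\lesssim[\tilde G]+[\tilde G_\sigma]$, we obtain
\begin{equation}\label{lin2}
\|v\|_{(1)}\lesssim[\tilde G],\qquad\|v\|_{(2)}\lesssim[\tilde G]+[\tilde G_\sigma].
\end{equation}
These computations are legitimate for $F\in C_0^\infty$, because $\pa_\sigma^kz=E((\pa_\sigma+2)^kF)\in C^\infty(\R;H^2)$ by scaling. The general case follows by approximation.

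{\bf (Nonlinear problem)} The assumptions on $p$ give $H^2\subset L^{N(p-1)}$, both on $\R^N$ and on $\Hy^N$. Hence
\begin{equation}\label{sob}
\big\||v|^{p-1}\tilde v\big\|_2\lesssim\|v\|_{H^2}^{p-1}\|\tilde v\|_{H^1}.
\end{equation}
For small $\ep$, Duhamel's formula in $H^2\times H^1$ and \eqref{sob} show that the strong solution $u$ exists on $[2,4]$, with norm $O(\ep)$.

Choose smooth functions $\chi_0(t)$ and $\chi_1(t)$, which pass from $0$ to $1$ inside $(2,3)$ and $(3,\frac72)$ respectively. Put
\[
F_1=(\chi_0-\chi_1)|u|^p+\chi_0''u+2\chi_0'\pa_tu+V\chi_0'r^{-1}u .
\]
Then $F_1$ has compact support, and $F_1$, $\pa_tF_1$, $\pa_\sigma F_1$ are $O(\ep)$ in $L^2$. Consider
\begin{equation}\label{z}
z=E(F_1+\chi_1|z|^p).
\end{equation}
The nonlinear part of $\tilde G$ is
\[
\chi_1\tau^{2-n(p-1)/2}e^{-(p-1)V\rho/2}|v|^p .
\]
Since $n(p-1)\ge4$, its coefficient and the first derivatives of that coefficient are bounded on $D_\infty$. By \eqref{lin2} and \eqref{sob}, the map in \eqref{z} preserves the set of functions supported in $\overline{D_\infty}$ with $\|v\|_{(2)}\le C\ep$. It is a contraction there for $\|\cdot\|_{(1)}$. This set is complete by weak-$*$ compactness, so \eqref{z} has a solution.

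By \eqref{sob}, the source in \eqref{z} lies in $W^{1,1}_{\rm loc}(\R;L^2(\R^N))$. Hence $z\in C_tH^2\cap C_t^1H^1\cap C_t^2L^2$; see \cite[Proposition 4.1.6]{CH}. On $[2,4]$ the function $\chi_0u$ solves the same equation, so $z=\chi_0u$ there by the energy inequality and \eqref{sob}. For $t\ge\frac72$ we have $Lz=|z|^p$. Thus $z$ continues $u$ for all time.
\end{proof}

\section{Proof of blowup phenomena}
We return to the original time variable, and assume $f,g\ge0$ and $g\not\equiv0$. We use the test function method, with exponential solutions of the adjoint equation as in \cite{YZ,LLTW} and time cutoffs as in \cite{ISW}. We add two devices. The cutoff is bent so as to cancel the singularity of the damping, and the resulting inequalities are summed over dyadic scales.

\subsection{Preliminaries}
Put $u=u_\ep$ and $M(R)=\ep+\int_0^R\!\int|u|^p\,dx\,dt$.

\begin{lemma}\label{lem:test}
For $2\le R<\lifespan(u_\ep)$,
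\begin{gather}
M(R/2)\lesssim R^{-\theta/(p-1)},\label{up}\\
R^a\sum_{H\le R/2}H^bM(H)^p\lesssim M(R)-M(R/2).\label{low}
\end{gather}
\end{lemma}
\begin{proof}
Let $L^*=\pa_t^2-\Delta-Vr^{-1}\pa_t$. Let $\Psi$ be a smooth function of $(t,r)\in[0,\infty)^2$ that vanishes for $t\ge R$. Integration by parts, justified by Hardy's inequality, gives
\begin{equation}\label{weak}
\iint|u|^p\Psi+\ep\int\big(g\Psi-f\pa_t\Psi+Vr^{-1}f\Psi\big)\big|_{t=0}\,dx=\iint u\,L^*\Psi .
\end{equation}

Take a smooth $\chi_0:\R\to[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$, and put $\chi=\chi_0^{2p'}$. Take $h\in C_0^\infty([0,\infty))$ with $0\le h\le\frac14$ and $h(z)=Vz/n$ near $0$. Put
\[
\chi_R(t,x)=\chi\big(t/R-h(r/R)\big).
\]
Then $\chi_R=1$ for $t\le R/2$, $\chi_R=0$ for $t\ge R$, and
\[
L^*\chi_R=\frac{\chi''(1-h'^2)+\chi'h''}{R^2}+\frac{\chi'(nh'-V)}{rR}.
\]
Since $nh'-V$ vanishes near $0$, we have $|L^*\chi_R|\lesssim R^{-2}\chi_R^{1/p}$. With $\Psi=\chi_R$, \eqref{weak} and Young's inequality give
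\[
\ep+\iint|u|^p\chi_R\lesssim R^{N+1-2p'}=R^{-\theta/(p-1)} .
\]
This proves \eqref{up}.

Next let $\varphi(r)=e^{-r}\,{}_1F_1(\frac{n+V}2;n;2r)$. Kummer's equation gives $\Delta\varphi=(1+V/r)\varphi$. The function ${}_1F_1(\alpha;\beta;z)$ is positive for $\alpha,\beta>0$ and $z\ge0$, and is asymptotic to a constant times $e^zz^{\alpha-\beta}$ as $z\to\infty$. Therefore
\[
\varphi\approx(1+r)^{-\kappa}e^r,\qquad|\varphi'|\lesssim\varphi .
\]
For $1\le H\le R/2$, the function $\Phi_H=e^{-t/H}\varphi(r/H)$ satisfies $L^*\Phi_H=0$ and $|\nabla_{t,x}\Phi_H|\lesssim\Phi_H/H$. On $\supp u$ put $z=(t+2-r)/H>0$. There we have
\[
\Phi_H\gtrsim1\quad(t\le H),\qquad\Phi_H\lesssim(R/H)^{-\kappa}e^{-z/2}\quad(R/2\le t\le R).
\]
The last bound is clear for $r\ge R/4$. For $r<R/4$ we have $z\ge R/(4H)$, and the spare factor $e^{-z/2}$ absorbs any power of $R/H$.

Take $\Psi=\chi_R\Phi_H$ in \eqref{weak}. The data term is at least $c\ep$, so
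\[
M(H)\lesssim(RH)^{-1}(R/H)^{-\kappa}\int_{R/2}^R\!\int|u|e^{-z/2}\,dx\,dt .
\]
The integral of $z^{-1/2}e^{-z/2}$ over $\{R/2\le t\le R,\ r\le t+1\}$ is $O(R^NH)$. H\"older's inequality and \eqref{ab} now give
\[
R^aH^bM(H)^p\lesssim\int_{R/2}^R\!\int|u|^pz^{(p-1)/2}e^{-z/2}\,dx\,dt .
\]
The sum of $z^{(p-1)/2}e^{-z/2}$ over dyadic $H$ is bounded uniformly in $(t,x)$. This proves \eqref{low}.
\end{proof}

Let $\bar k\ge1$ be any integer with $2^{\bar k+1}<\lifespan(u_\ep)$. It suffices to bound $\bar k$. Put
\[
M_k=M(2^k)\ge\ep,\qquad Z_k=\sum_{j=0}^k2^{jb}M_j^p .
\]
For $0\le k\le\bar k$, Lemma \ref{lem:test} gives
\begin{equation}\label{rec}
M_k\lesssim2^{-k\theta/(p-1)},\qquad M_{k+1}-M_k\gtrsim2^{ka}Z_k .
\end{equation}
Combining these with \eqref{rel}, we obtain
\begin{equation}\label{Z}
Z_k\lesssim2^{-k\gamma/(2(p-1))}\qquad(0\le k\le\bar k-1).
\end{equation}

\subsection{Proof of Theorem \ref{main}: upper bounds for $p<p_c$}
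\begin{proof}
If $b>0$, then $\theta>0$, and \eqref{rec} gives $2^{\bar k}\lesssim\ep^{-(p-1)/\theta}$.

If $b<0$, then $\gamma>0$ and $Z_{\bar k-1}\ge\ep^p$. So \eqref{Z} gives $2^{\bar k}\lesssim\ep^{-2p(p-1)/\gamma}$.

If $b=0$, then $\gamma=2p\theta>0$ and $Z_{\bar k-1}\ge\bar k\ep^p$. So \eqref{Z} gives $\bar k\,2^{\bar kp\theta/(p-1)}\lesssim\ep^{-p}$. Hence $2^{\bar k}\lesssim(\ep^p\log\ep^{-1})^{-(p-1)/(p\theta)}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: upper bounds for $p=p_c$}
\begin{proof}
We use an elementary fact. Suppose that a finite increasing sequence takes values in $[y_0,C]$. Suppose also that, for each $y\in[y_0,C]$, at most $Cy^{-\mu}$ of its terms lie in $[y,2y)$, where $\mu>0$. Summing over $y=2^iy_0$ shows that the sequence has $O(y_0^{-\mu})$ terms.

{\bf ($V_0>V_*$)} Here $\theta=a+b=0$. By \eqref{rec}, $M_k\lesssim1$ and $M_{k+1}-M_k\gtrsim M_k^p$. The fact applies with $y_0=\ep$ and $\mu=p-1$. Hence $\bar k\lesssim\ep^{-(p-1)}$.

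{\bf ($V_0=V_*$)} Here $a=b=0$, and again $M_k\lesssim1$. If $M_k\ge y$, then \eqref{rec} gives $M_{k+l}-M_k\gtrsim l^2y^p$. The fact applies with $y_0=\ep$ and $\mu=(p-1)/2$. Hence $\bar k\lesssim\ep^{-(p-1)/2}$.

{\bf ($V_0<V_*$)} Here $pa+b=\gamma/2=0$. By \eqref{Z}, $Z_k\lesssim1$. By \eqref{rec},
\[
Z_{k+1}-Z_k=2^{(k+1)b}M_{k+1}^p\gtrsim2^{k(b+pa)}Z_k^p=Z_k^p .
\]
The fact applies to $(Z_k)$ with $y_0=\ep^p$ and $\mu=p-1$. Hence $\bar k\lesssim\ep^{-p(p-1)}$.

This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
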